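\documentclass[a4paper,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

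\title{Moment sequences and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the moment problem on every basic closed semi-algebraic set, compact or not, by a condition on the given functional alone. On $\R^d$ the condition is that $L(|z_0|^2)\leq \sum_j L(|z_j|^2)$ whenever complex polynomials satisfy $z_0^2=\sum_j z_j^2$. It comes from a Positivstellensatz without denominators, and it can be replaced by one quartic inequality. For $d=2$ and $d=3$ this is the Cauchy--Schwarz inequality over the quaternions and the octonions, respectively. Indeed, every nonnegative polynomial in two variables is the Study determinant of a quaternionic $2\times 2$ matrix polynomial. We also prove that no conditions involving fewer than $d$ test polynomials at a time can characterize moment functionals on $\R^d$.
\end{abstract}

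\maketitle

\textbf{Key words:} moment problem, Positivstellensatz, quadratic forms, Clifford systems

\section{Introduction}

By Hamburger's theorem, a linear functional $L$ on $\R[x]$ is given by a positive measure if and only if $L(p^2)\geq 0$ for all $p$. This is false in two or more variables \cite{bcj}, \cite{schm79}. Our aim is to find the inequality which takes its place.

Finitely many conditions $L(gp^2)\geq 0$ suffice on compact basic semi-algebraic sets \cite{schm91}, and the fibre theorem \cite{schm2003}, \cite{schm2014} covers many sets with enough bounded polynomials. They never suffice if the set contains a cone of dimension two \cite{km}, see also \cite{posch}. For such sets one has had two kinds of general criteria. Haviland's theorem tests $L$ on all nonnegative polynomials. The theorems of J. Stochel and F. H. Szafraniec \cite{stochelsz}, M. Putinar and F.-H. Vasilescu \cite{pv} and K. Schm\"udgen \cite{schm2014} ask for a positive extension of $L$ to a larger algebra, that is, for infinitely many further moments which are not among the data.

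Our first main result (Theorem \ref{triangle}) needs no extension, no bounded polynomials and no growth condition, and it holds for every finitely generated real algebra and preorder. For $\R^d$ it says that $L$ is a moment functional if and only if, for complex polynomials $z_j$,
\begin{align}\label{introtriangle}
z_0^2=z_1^2+\dots+z_m^2\quad\Longrightarrow\quad L(|z_0|^2)\leq L(|z_1|^2)+\dots+L(|z_m|^2).
\end{align}
One value of $m$, depending only on $d$, is enough. The underlying algebraic fact is that a positive definite matrix polynomial becomes a sum of squares when a single square of rank one is added (Theorem \ref{onesquare}). It also gives a criterion for the existence of commuting self-adjoint extensions (Theorem \ref{operators}).

The second main result (Theorems \ref{values} and \ref{quartic}) removes the relation between the test polynomials. For each $d$ there is one classical nonnegative quartic form from which all strictly positive polynomials arise by substitution. For $d=2$ we obtain all nonnegative polynomials: they are exactly the expressions
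\begin{align}\label{introcs}
(|u_1|^2+|u_2|^2)(|v_1|^2+|v_2|^2)-|u_1\overline{v}_1+u_2\overline{v}_2|^2
\end{align}
with quaternionic polynomials $u_j,v_j$. This is an analogue in two variables of the representation $f=|p|^2$, $p\in\C[x]$, on which Hamburger's theorem rests. For the complex moment problem we find that the least admissible $m$ in (\ref{introtriangle}) is $4$ (Theorem \ref{complexmp}).

Finally we show that the number of test polynomials has to grow with $d$. There is a functional in $d$ variables which has no representing measure, although its restriction to every finitely generated subalgebra of dimension less than $d$ has one (Theorem \ref{noreduction}).

We use the following notation. Algebras are commutative and unital, and dimension means Krull dimension. For a real algebra $\cA$ we put $\cA_\C=\cA+\ii\cA$, and for $z=a+\ii b$ we write $z^*=a-\ii b$ and $|z|^2=a^2+b^2$. For tuples over a real algebra, $a\cdot b=\sum_j a_jb_j$ and $|a|^2=a\cdot a$. A tuple is {\it unimodular} if its entries generate the unit ideal. We set $h_\pm=\frac12(h\pm 1)$, so that $h=h_+^2-h_-^2$. The quaternions and octonions are denoted by $\HH$ and $\OO$, and $\R_d[\ux]$ stands for $\R[x_1,\dots,x_d]$.

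\section{A Positivstellensatz with one negative square}\label{secpos}

In this section and the next, $\cA$ is a {\it finitely generated real algebra of dimension at most $d$} with set of real characters $\hat{\cA}$. We fix $g_1,\dots,g_k\in\cA$, where $k=0$ is allowed, and put
$$\cK=\{x\in\hat{\cA}: g_1(x)\geq 0,\dots,g_k(x)\geq 0\}.$$
The products $g_1^{e_1}\cdots g_k^{e_k}$ with $e_j\in\{0,1\}$ will be called {\it weights}. The preorder $\cT$ generated by $g_1,\dots,g_k$ consists of the finite sums of terms $ta^2$, where $t$ is a weight and $a\in\cA$. The least number of terms is the {\it length} of an element of $\cT$. Length is subadditive and submultiplicative.

Linear and quadratic forms have coefficients in $\cA$. For quadratic forms $F,F'$ we write $F\succeq F'$ if $F-F'$ is a finite sum of terms $t\lambda^2$, with weights $t$ and linear forms $\lambda$.

\begin{thm}\label{onesquare}
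Let $F(v)$ be a quadratic form in $v=(v_1,\dots,v_r)$ which is positive definite at every point of $\cK$. Then there is a linear form $\lambda$ such that $F+\lambda^2\succeq 0$.
\end{thm}

Such an identity shows only that $F$ has at most one negative eigenvalue on $\cK$. But a hermitean form, viewed as a real quadratic form, has an even number of negative eigenvalues. For hermitean forms we therefore get a certificate of positivity.

\begin{thm}\label{positivstellensatz}
Let $H$ be a hermitean $r\times r$ matrix over $\cA_\C$ which is positive definite at every point of $\cK$. Then there are weights $t_1,\dots,t_m$ and row vectors $Z_0,\dots,Z_m\in\cA_\C^r$ such that
\begin{align}\label{certificate}
Z_0^{\sf T}Z_0=\sum_{j=1}^m t_jZ_j^{\sf T}Z_j,\qquad H=\sum_{j=1}^m t_jZ_j^*Z_j-Z_0^*Z_0 .
\end{align}
For $r=1$ one can take $m=4^{d+k+3}$. Conversely, (\ref{certificate}) implies that $H$ is positive semidefinite on $\cK$.
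\end{thm}

The proofs need two lemmas. The first goes back to L. Mah\'e \cite{mahe}. We derive it from Pfister's theorem \cite{pfister}: in a field of transcendence degree at most $d$ over $\R$ which is not formally real, $-1$ is a sum of $2^d$ squares.

\begin{lem}\label{level}
Let $\cB$ be a finitely generated real algebra of dimension at most $d$ without real characters. Then $-1$ is a sum of $2^{d+1}+d-1$ squares in $\cB$. For $d\leq 2$ it is a sum of $2^{d+1}-1$ squares.
\end{lem}
\begin{proof}
If $1+|a|^2=\nu$ is nilpotent, then $-|a|^2=1-\nu$ is the square of a unit. So we can assume that $\cB$ is reduced. By the real Nullstellensatz $-1$ is a sum of squares in $\cB$. Pfister's theorem, applied to the factors of the total ring of fractions, gives a non-zero-divisor $\delta$ and $a\in\cB^{2^d}$ with $\delta^2+|a|^2=0$. If $d=0$, then $\delta$ is a unit and we are done. If $d>0$, induction applied to $\cB/\delta^2\cB$ yields $1+|c|^2=\delta^2h$, where $c$ has $2^d+d-2$ entries. The first assertion follows from
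$$-1=|c|^2+\delta^2h_-^2+|a|^2h_+^2 .$$

For $d=1,2$ we may assume by induction that $c$ has $2^d-1$ entries. The tuple $v=(1-|c|^2,2c,\delta ha)$ has $2^{d+1}$ entries, it is unimodular, and $|v|^2=0$. Regard $v$ as a quaternion or octonion over $\cB$ and choose $t$ with $\re(vt)=1$. Then $|vt|^2=|v|^2|t|^2=0$ is the required relation.
\end{proof}

The second lemma is a form of the Krivine--Stengle Positivstellensatz. For matrix versions of the latter see \cite{cimpric}.

\begin{lem}\label{denominator}
(i) If $f\in\cA$ is strictly positive on $\cK$, there is a $\delta\in 1+\cT$ such that $\delta^2f=1+\tau$, where $\tau\in\cT$ has length at most $4^{d+k+3}-3$.\\
(ii) If $F$ is as in Theorem \ref{onesquare}, then $\delta^2F(v)\succeq |v|^2$ for some $\delta\in\cA$.
\end{lem}
\begin{proof}
(i): The algebra $\cA[y_0,\dots,y_k]/(y_0^2+f,\,y_1^2-g_1,\dots,y_k^2-g_k)$ has no real characters. It is a free $\cA$-module on the squarefree monomials in the $y_j$, so its dimension is at most $d$. By Lemma \ref{level}, $-1$ is a sum of $s=2^{d+2}-1$ squares in it. Comparing the coefficients of the monomial $1$ we get $f\beta=1+\alpha$, where $\alpha,\beta\in\cT$ have length at most $2^ks$. For $\delta=1+\alpha+\beta$ we obtain
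$$\delta^2f=(1+\alpha+\beta)(1+\alpha+f^2\beta)=1+\tau ,$$
and $\tau$ has length at most $(2^{k+1}s+1)^2-1\leq 4^{d+k+3}-3$.

(ii): Completing squares and clearing denominators we can write
$$cF=\sum_{j=1}^r c_j\mu_j^2,\qquad \mu_j=a_jv_j+\sum_{l>j}a_{jl}v_l,$$
where $c,c_j,a_j$ are strictly positive on $\cK$. By (i) there is a $u$ such that $uc$ and all $uc_j$ lie in $1+\cT$. Hence $ucF\succeq\sum_j\mu_j^2$. Again by (i), $a_1\cdots a_r$ divides an element $w\in 1+\cT$. So $wv_l=\sum_j b_{lj}\mu_j$ with $b_{lj}\in\cA$. Put $b=1+\sum_{l,j}b_{lj}^2$. Lagrange's identity gives $b\sum_j\mu_j^2\succeq w^2|v|^2\succeq|v|^2$. Thus $\delta=buc\in 1+\cT$ satisfies $\delta F\succeq|v|^2$, and so $\delta^2F\succeq |v|^2$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{onesquare}:}\\
We first construct a hyperplane on which $F$ needs no denominator. Let $y=(y_1,\dots,y_{r-1})$ and let $\delta$ be as in Lemma \ref{denominator}(ii). For $a\in\cA$ put
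$$F_a(y)=F\big((y,0)+a\delta\,(0,y)\big)=C_0(y)+aC_1(y)+a^2\delta^2F(0,y).$$
The quadratic forms $C_0,C_1$ do not depend on $a$. Since $2hy_jy_l+y_j^2+h^2y_l^2$ is a square for all $h\in\cA$, there is a sum of squares $c\in\cA$ such that $c|y|^2+C_0\succeq 0$ and $c|y|^2+C_1\succeq0$. For $a=1+c$ we get
$$F_a\succeq C_0+aC_1+a^2|y|^2=(c|y|^2+C_0)+a(c|y|^2+C_1)+|y|^2\succeq|y|^2 .$$
The substitution $v=(y,s)+a\delta\,(0,y)$ is triangular with diagonal entries $1$. Hence it is invertible over $\cA$. In the variables $(y,s)$ we have
$$F=F_a(y)+2s\,b\cdot y+es^2\succeq |y+sb|^2+hs^2,\qquad h:=e-|b|^2,$$
with certain $b\in\cA^{r-1}$ and $e\in\cA$. Therefore $\lambda=h_-s$ has the required property. \hfill$\Box$
\medskip

\noindent
{\it Proof of Theorem \ref{positivstellensatz}:}\\
Let $\zeta$ be a column of $r$ complex variables. We apply Theorem \ref{onesquare} to $\frac12\zeta^*H\zeta$, considered as a quadratic form in $\re\zeta$ and $\im\zeta$. Every linear form in these $2r$ variables equals $\re(Z\zeta)$ for some $Z\in\cA_\C^r$, and $2(\re Z\zeta)^2=|Z\zeta|^2+\re((Z\zeta)^2)$. So we obtain
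$$\zeta^*H\zeta=\Big(\sum_{j=1}^m t_j|Z_j\zeta|^2-|Z_0\zeta|^2\Big)+\re\Big(\sum_{j=1}^m t_j(Z_j\zeta)^2-(Z_0\zeta)^2\Big).$$
Comparing the terms of bidegree $(2,0)$ and $(1,1)$ in $(\zeta,\overline{\zeta})$ gives (\ref{certificate}).

To count the terms for $r=1$ we write down the result explicitly. Let $f=H/2$ and take $\delta,\tau$ from Lemma \ref{denominator}(i). With $q=\delta(5-f)/4$ we have
$$f(1+q^2)=1+\tau',\qquad \tau'=\Big(\frac{3+f}{4}\Big)^2+\Big(\frac{5-f}{4}\Big)^2\tau=\sum_{j=3}^m t_ja_j^2 ,$$
where $m=4^{d+k+3}$. Put $w=1+\ii q$, $h=f-f^2q^2$ and
$$z_0=h_-w,\quad z_1=h_+w,\quad z_2=\ii-fqw,\quad z_j=\ii a_j\ \ (j\geq3),\quad t_1=t_2=1 .$$
Then
\begin{align*}
\sum\nolimits_j t_jz_j^2-z_0^2&=fw(w-2\ii q)-1-\tau'=0,\\
\sum\nolimits_j t_j|z_j|^2-|z_0|^2&=f(1+q^2)-2fq^2+1+\tau'=2f=H .
\end{align*}

Conversely, assume (\ref{certificate}). At a point of $\cK$ we have $(Z_0\zeta)^2=\sum_jt_j(Z_j\zeta)^2$ for all $\zeta\in\C^r$, and the triangle inequality yields $\zeta^*H\zeta\geq0$. \hfill$\Box$

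\section{A solvability theorem}\label{secsolv}

A linear functional $L$ on $\cA$ is a {\it $\cK$-moment functional} if it is given by integration against a positive Borel measure on $\cK$. For $\cK=\hat{\cA}$ we speak of a {\it moment functional}. By Haviland's theorem \cite[Chapter 3]{marshall}, $L$ is a $\cK$-moment functional if and only if $L(f)\geq0$ for all $f\in \cA$ which are nonnegative on $\cK$. Passing from $f$ to $f+\varepsilon$ one sees that strictly positive $f$ suffice.

\begin{thm}\label{triangle}
For a linear functional $L$ on $\cA$ the following are equivalent:\\
(i) $L$ is a $\cK$-moment functional.\\
(ii) Whenever $t_1,\dots,t_m\in\cT$ and $z_0,\dots,z_m\in\cA_\C$ satisfy $z_0^2=\sum_{j=1}^m t_jz_j^2$, we have
\begin{align}\label{triangleineq}
L(|z_0|^2)\leq\sum_{j=1}^m L(t_j|z_j|^2).
\end{align}
(iii) Condition (ii) holds for $m=4^{d+k+3}$ and weights $t_1,\dots,t_m$.
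\end{thm}
\begin{proof}
The relation in (ii) implies $|z_0|^2\leq\sum_jt_j|z_j|^2$ on $\cK$. Integration gives (i)$\to$(ii), and (ii)$\to$(iii) is trivial. Suppose that (iii) holds. By Theorem \ref{positivstellensatz} with $r=1$, we have $L(f)\geq0$ for every $f$ which is strictly positive on $\cK$. Haviland's theorem yields (i).
\end{proof}

The matrix case of Theorem \ref{positivstellensatz} leads to a result on operators. Let $\cD$ be a complex inner product space and let $X_1,\dots,X_d:\cD\to\cD$ be commuting symmetric operators. The {\it symmetric square} of the module $\cD$ is the quotient of the algebraic tensor product $\cD\otimes\cD$ by the span of all elements
\begin{align}\label{symrelations}
\xi\otimes\eta-\eta\otimes\xi,\qquad X_l\xi\otimes\eta-\xi\otimes X_l\eta .
\end{align}
We write $\xi^2$ for the class of $\xi\otimes\xi$.

\begin{thm}\label{operators}
The operators $X_1,\dots,X_d$ have strongly commuting self-adjoint extensions in some Hilbert space containing $\cD$ if and only if, for all $m$ and all $\xi_0,\dots,\xi_m\in\cD$,
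$$\xi_0^2=\xi_1^2+\dots+\xi_m^2\quad\Longrightarrow\quad\|\xi_0\|^2\leq\|\xi_1\|^2+\dots+\|\xi_m\|^2 .$$
\end{thm}
\begin{proof}
Suppose that the extensions exist. A relation $\xi_0^2=\sum_j\xi_j^2$ involves finitely many elements (\ref{symrelations}). All vectors occurring there lie in a separable reducing subspace, which we write as a direct integral over $\R^d$ on which the extensions act as multiplication by the coordinates. Then $\xi_0(x)\otimes\xi_0(x)=\sum_j\xi_j(x)\otimes\xi_j(x)$ for almost all $x$. Taking norms and integrating we get the inequality.

For the converse we use a theorem of R. T. Powers \cite{powers}, see also \cite[Section 11.2]{schm90}. It states that the extensions exist if
\begin{align}\label{cp}
\sum_{l,n=1}^r\langle H_{ln}(X)\eta_n,\eta_l\rangle\geq0
\end{align}
for all $r$, all $\eta_1,\dots,\eta_r\in\cD$ and all complex $r\times r$ matrix polynomials $H$ which are positive semidefinite on $\R^d$. Replacing $H$ by $H+\varepsilon I$ we can assume that (\ref{certificate}) holds with $t_j=1$. Put $\xi_j=\sum_n Z_{jn}(X)\eta_n$. The first identity in (\ref{certificate}) gives $\xi_0^2=\sum_{j\geq1}\xi_j^2$. By the second, the sum in (\ref{cp}) equals $\sum_{j\geq1}\|\xi_j\|^2-\|\xi_0\|^2$, which is nonnegative by assumption.
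\end{proof}

\noindent
Remarks.\\
1. For the trivial relations $0=tz^2+t(\ii z)^2$, inequality (\ref{triangleineq}) says that $L$ is nonnegative on $\cT$. Thus the property (SMP) of \cite{schm2003}, \cite{schm2014} means that the inequalities for the trivial relations imply all the others.

2. For $k=0$ the theorem can be stated as follows: $L$ is a moment functional if and only if there is a seminorm on $\cA_\C$ such that $\|z^2\|=L(|z|^2)$ for all $z$. This applies in particular to the algebra of any finitely generated abelian $*$-semigroup with unit.

3. Like Hamburger's condition, (\ref{triangleineq}) has to be tested in all degrees. Unlike his, it is not a semidefinite program in a given degree.

\section{A single quartic inequality}\label{secquartic}

From now on we abbreviate $\cR=\R_d[\ux]$. A {\it Clifford system} on $\R^N$ is a tuple $P_1,\dots,P_{r+1}$ of real symmetric $N\times N$ matrices with $P_jP_l+P_lP_j=2\delta_{jl}I$. Such systems exist for every $r$. We assume $r\geq 2$. Let $\R^{1,r+1}$ be the space $\R^{r+2}$ with the form $[u,u]=u_0^2-u_1^2-\dots-u_{r+1}^2$. For $\psi,\chi\in\R^N$ we define
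\begin{align*}
J(\psi)&=\big(|\psi|^2,\,\psi\cdot P_1\psi,\dots,\psi\cdot P_{r+1}\psi\big)\in\R^{1,r+1},\\
\Phi(\psi,\chi)&=\tfrac14\,[J(\psi)+J(\chi),J(\psi)+J(\chi)] .
\end{align*}
The vectors $P_j\psi$ are mutually orthogonal and have norm $|\psi|$. By Bessel's inequality $J(\psi)$ lies in the closed forward cone, so the quartic form $\Phi$ is nonnegative. These forms are known from the theory of isoparametric hypersurfaces \cite{fkm}.

Let $\FF=\HH$ or $\OO$, and $r=\dim\FF$. The maps $(a,b)\mapsto(cb,\overline{c}a)$, where $c$ runs through the standard basis of $\FF$, and the map $P_{r+1}(a,b)=(a,-b)$ form a Clifford system on $\FF^2$. Here $J(a,b)=(|a|^2+|b|^2,2a\overline{b},|a|^2-|b|^2)$. For $\psi=(u_1,v_1)$ and $\chi=(u_2,v_2)$ the form $\Phi$ becomes the expression (\ref{introcs}), which we denote by $\Phi_\FF(u,v)$. The form $\Phi_\HH$ is the Study determinant of the matrix with rows $u$ and $v$. That it is not a sum of squares is known, see \cite{getang} and \cite{ngs}.

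\begin{thm}\label{values}
(i) A polynomial $f\in\R[x_1,x_2]$ is nonnegative on $\R^2$ if and only if $f=\Phi_\HH(u,v)$ for some $u,v\in\HH[x_1,x_2]^2$.\\
(ii) Every strictly positive $f\in\R[x_1,x_2,x_3]$ equals $\Phi_\OO(u,v)$ for some $u,v\in\OO[x_1,x_2,x_3]^2$.\\
(iii) For each $d$ there is a Clifford system such that every strictly positive $f\in\R_d[\ux]$ equals $\Phi(\psi,\chi)$ for some $\psi,\chi\in\R_d[\ux]^N$.
\end{thm}

Together with Haviland's theorem this gives the following at once.

\begin{thm}\label{quartic}
Let $\Phi$ be as in Theorem \ref{values}(iii). A linear functional $L$ on $\R_d[\ux]$ is a moment functional if and only if $L(\Phi(\psi,\chi))\geq0$ for all $\psi,\chi\in\R_d[\ux]^N$. For $d=2$ one can take $\Phi=\Phi_\HH$, and for $d=3$ one can take $\Phi=\Phi_\OO$.
\end{thm}

A {\it quadratic space} over $\cR$ is a finitely generated projective module with a symmetric bilinear form which identifies it with its dual. Positive definite spaces need not be extended from $\R$, as R. Parimala discovered \cite{parimala}. In contrast, M. Ojanguren \cite{oj} proved the following (see also \cite[Chapter VII]{knus} and \cite{ragh}):
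\smallskip

{\it A quadratic space over $\cR$ whose fibre at the origin is isotropic is extended from $\R$.}
\smallskip

Our plan is to represent $f$ by a definite space, and to trivialize this space inside an indefinite one together with its spinors.

By an {\it $H$-torsor}, for a real linear algebraic group $H$, we mean a principal $H$-bundle over ${\rm Spec}\,\cR$ for the \'etale topology. It is {\it pointed} if its fibre at the origin has a real point. An $H$-torsor $\cE$ and a representation $V$ of $H$ define a projective $\cR$-module $\cE(V)$. Equivariant polynomial maps $V\to V'$ induce maps $\cE(V)\to\cE(V')$. In particular, invariant polynomials on $V$ induce maps $\cE(V)\to\cR$.

\begin{dfn}
Let $V$ be a Euclidean space with an orthogonal action of $H$. We say that $f\in\cR$ is \emph{carried by} $(H,V)$ if there is a pointed $H$-torsor $\cE$ such that $f$ is a value of the induced quadratic form on $\cE(V)$.
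\end{dfn}

This property passes from $(H,V)$ to $(H',V')$ if we are given a homomorphism $H\to H'$ and an equivariant isometric embedding $V\to V'$.

We recall some standard facts on spinors \cite{harvey}. A Clifford system makes $\R^N$ a module over the even Clifford algebra of $\R^{1,r+1}$. So the algebraic group $G=\Spin(1,r+1)$ acts on $\R^N$. Its Lie algebra acts by the span of the matrices $P_j$ and $P_jP_l$, $j<l$. The map $J$ is equivariant for the double covering $G\to\SO(1,r+1)$, and therefore $\Phi$ is $G$-invariant. The common stabilizer of the vectors $n_\pm=(1,0,\dots,0,\pm1)$ is $\Spin(r)$. This subgroup acts orthogonally on $\R^N$ and commutes with $P_{r+1}$. It acts on the span of $P_1,\dots,P_r$, by conjugation, as on $\R^r$.

\begin{prop}\label{transport}
Let $e\in\R^N$ be a unit eigenvector of $P_{r+1}$ and let $H\to\Spin(r)$ be a homomorphism whose image fixes $e$. If $f$ is carried by $(H,\R^r)$, then $f=\Phi(\psi,\chi)$ for some $\psi,\chi\in\cR^N$.
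\end{prop}
\begin{proof}
We first show that a pointed $G$-torsor is trivial. The associated quadratic space has fibre $\R^{1,r+1}$ at the origin. By Ojanguren's theorem it is isometric to $\cR\otimes\R^{1,r+1}$. Composing with a reflection if necessary, we see that the induced $\SO(1,r+1)$-torsor is trivial. Hence the $G$-torsor is induced from a $\mu_2$-torsor. But $H^1(\cR,\mu_2)=\cR^\times/(\cR^\times)^2=H^1(\R,\mu_2)$, because ${\rm Pic}\,\cR=0$. So the torsor is extended from $\R$. Being pointed, it is trivial.

Now let $P_{r+1}e=\pm e$ and consider the $H$-equivariant map
$$\iota:\R^r\to\R^N\oplus\R^N,\qquad \iota(w)=(e,\chi_w),\quad \chi_w=\sum_{j=1}^rw_jP_je .$$
We have $P_{r+1}\chi_w=\mp\chi_w$ and $|\chi_w|^2=|w|^2$. Since $P_1,\dots,P_r$ interchange the eigenspaces of $P_{r+1}$, it follows that $J(e)=n_\pm$ and $J(\chi_w)=|w|^2n_\mp$. From $[n_+,n_-]=2$ we get $\Phi(\iota(w))=|w|^2$.

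Let $\cE$ be a pointed $H$-torsor such that $\cE(\R^r)$ represents $f$. Applying $\iota$ we see that $f$ is a value of $\Phi$ on $\cE(\R^N\oplus\R^N)$. This module and the form $\Phi$ on it depend only on the $G$-torsor induced by $\cE$, which is trivial.
\end{proof}

The next two lemmas provide the torsors. The first uses the familiar modification of a lattice along a divisor.

\begin{lem}\label{plane}
Every nonnegative $f\in\R[x_1,x_2]$ is carried by $(\SU(2),\C^2)$.
\end{lem}
\begin{proof}
The set of values of a quadratic form is stable under multiplication by squares. So we can assume that $f$ is nonzero and squarefree. Let $p$ be a prime factor of $f$ and let $k_p$ be the field of fractions of $\cR/p\cR$. If $k_p$ were formally real, $p$ would have a nonsingular real zero outside the zero sets of the other factors, and $f$ would change sign there. Hence, by Pfister's theorem, there is a $c_p\in k_p\otimes_\R\C$ with $|c_p|^2=-1$. Define
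$$W=\{w\in\cR_\C^2:\ w_2=c_pw_1\ \text{in}\ k_p\otimes_\R\C\ \text{for all prime factors}\ p\ \text{of}\ f\}.$$
For $w,w'\in W$ the polynomial $w_1^*w_1'+w_2^*w_2'$ is divisible by each $p$. Thus
$$h(w,w')=(w_1^*w_1'+w_2^*w_2')/f$$
is a hermitean form on $W$ with values in $\cR_\C$.

The quotient $\cR_\C^2/W$ embeds into $\bigoplus_p k_p\otimes_\R\C$, so no maximal ideal is associated to it. Hence $W$ has depth two at every maximal ideal of the regular ring $\cR_\C$, that is, $W$ is projective. If we localize $\cR$ at a prime factor $p$ of $f$, then $W$ has the basis $(1,\tilde{c}_p)$, $(0,p)$, where $\tilde{c}_p$ lifts $c_p$. Its Gram determinant $p^2/f^2$ is a unit. At the other primes of height one the standard basis has the invertible Gram determinant $f^{-2}$. So the determinant of $h$ has no zeros in codimension one, and therefore none at all.

The form $h$ is positive definite at the real points where $f>0$, hence at all real points by continuity. Since $\cR_\C$ is factorial, $\bigwedge^2W$ is free. The norm of a generator is a positive unit of $\cR$, so we can normalize it to be $1$. The orthonormal bases of $W$ whose exterior product is this generator form a pointed $\SU(2)$-torsor $\cE$ with $\cE(\C^2)=W$. Finally, $w=(f,0)$ belongs to $W$ and $h(w,w)=f$.
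\end{proof}

\begin{lem}\label{spinorbundle}
Let $f\in\cR$ be strictly positive. Suppose that $b\in\cR^s$, $s\geq3$, is unimodular modulo $f$ and that $|b|^2=fh$ with $h\in\cR$. Let $P_1,\dots,P_{s+1}$ be a Clifford system and $V=\ker(P_{s+1}-I)$. Then there are a pointed $\Spin(s)$-torsor $\cE$ and a linear map $V\to\cE(V)$ which sends each $e\in V$ to a vector of square norm $f|e|^2$. In particular, $f$ is carried by $(\Spin(s),V)$.
\end{lem}
\begin{proof}
The vector $n=\big(\frac12(f+h),\,b,\,\frac12(f-h)\big)\in\cR\otimes\R^{1,s+1}$ is unimodular and $[n,n]=0$. Choose $n''$ with $[n,n'']=2$ and put $n'=n''-\frac14[n'',n'']n$. Then $[n',n']=0$ and $[n,n']=2$. By Witt's theorem the variety of all such pairs is the homogeneous space $\Spin(1,s+1)/\Spin(s)$. Hence the equations $gn_+=n$, $gn_-=n'$ for $g\in\Spin(1,s+1)$ define a $\Spin(s)$-torsor $\cE$. At the origin, $n$ and hence $n'$ lie in the forward cone. The identity component of the Lorentz group is transitive on such pairs, so $\cE$ is pointed.

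For a vector $u$ put $P_u=\sum_{j\geq1}u_jP_j$. The kernel of $u_0-P_u$ is the radical of the quadratic form $\psi\mapsto[u,J(\psi)]$, so it depends equivariantly on $u$. For $u=n_+$ this kernel is $V$, and $J(\psi)=|\psi|^2n_+$ on $V$. Therefore $\cE(V)$ is the kernel of $n_0-P_n$ in $\cR^N$, and its quadratic form $q$ is determined by $J(\psi)=q(\psi)n$.

For $e\in V$ let $\psi=(n_0+P_n)e/\sqrt2$. Since $P_n^2=n_0^2$, the vector $\psi$ lies in this kernel, and
$$q(\psi)\,n_0=|\psi|^2=n_0\,e\cdot(n_0+P_n)e=n_0(n_0+n_{s+1})|e|^2=n_0f|e|^2 .\qedhere$$
\end{proof}

\noindent
{\it Proof of Theorem \ref{values}:}\\
Let $r=2n\geq4$. The subgroup $\SU(n)$ of $\SO(r)$ lifts to $\Spin(r)$. For any Clifford system $P_1,\dots,P_{r+1}$ the $\SU(n)$-module $\C^N$ is a sum of copies of the exterior algebra of $\C^n$. So the space of fixed vectors in $\R^N$ is nonzero. It is invariant under $P_{r+1}$, hence it contains a unit eigenvector. By Proposition \ref{transport},
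\begin{align}\label{sun}
\text{every $f$ carried by $(\SU(n),\C^n)$ is a value of $\Phi$ if $r=2n$.}
\end{align}

(i): The condition is sufficient because $\Phi_\HH\geq0$. It is necessary by Lemma \ref{plane} and (\ref{sun}) with $n=2$.

(iii): The algebra $\cR/f\cR$ has no real characters. By Lemma \ref{level} the hypothesis of Lemma \ref{spinorbundle} holds with $s=2^{d+2}$ and a tuple $b$ whose first entry is $1$. So $f$ is carried by a pair $(\Spin(s),V)$ which depends only on $d$. Let $n=\dim V$. Using $\Spin(s)\to\SO(n)\subseteq\SU(n)$ and $\R^n\subseteq\C^n$ we see that $f$ is carried by $(\SU(n),\C^n)$. Now (\ref{sun}) applies.

(ii): We can assume that $f$ is not constant. The algebra $\cB=\cR/f\cR$ has dimension $2$. By Lemma \ref{level} there is an imaginary octonion $a$ over $\cB$ with $|a|^2=-1$. Left multiplication by $a$ is an involution of $\cB\otimes\OO$ which changes the sign of the norm form. Its two eigenspaces are thus totally isotropic direct summands, each of rank $4$. The eigenspace $E$ for the eigenvalue $1$ contains $1+a$. So $\re:E\to\cB$ is onto, and its kernel is a direct summand of rank $3$. By Serre's splitting theorem, a projective module whose rank exceeds the dimension of the ring has a free summand of rank one. This gives a unimodular $b\in\cB^7$ with $|b|^2=0$.

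We apply Lemma \ref{spinorbundle} with $s=7$ to the system on $\OO^2$ in which $c=1$ is omitted. It shows that $f$ is carried by $\Spin(7)$ with its spin representation $\R^8$. By triality \cite[Chapter 14]{harvey}, the stabilizer of $e=(1,0)\in\OO^2$ in $\Spin(8)$ is a copy of $\Spin(7)$, and it acts on the vector representation $\R^8$ by its spin representation. Proposition \ref{transport} for the full system on $\OO^2$ completes the proof. \hfill$\Box$

\section{Application to the complex moment problem}\label{seccomplex}

A sequence $(s_{m,n})_{(m,n)\in\N_0^2}$ with $s_{n,m}=\overline{s_{m,n}}$ defines a hermitean functional on $\C[z,\overline{z}]$ by $L(z^m\overline{z}^n)=s_{m,n}$. Setting $z=x_1+\ii x_2$ we identify $\C[z,\overline{z}]$ with the complexification of $\R[x_1,x_2]$. According to \cite{stochelsz}, $L$ has a representing measure on $\C$ if and only if the sequence extends to a positive semidefinite one on $\{(m,n)\in\Z^2:m+n\geq0\}$. The next theorem expresses this in terms of the given numbers.

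\begin{thm}\label{complexmp}
For a hermitean linear functional $L$ on $\C[z,\overline{z}]$ the following are equivalent:\\
(i) $L$ is a moment functional.\\
(ii) $L(|u_1\overline{v}_1+u_2\overline{v}_2|^2)\leq L(|u|^2|v|^2)$ for all $u,v\in\HH[x_1,x_2]^2$.\\
(iii) $L(|p_0|^2)\leq\sum_{j=1}^4L(|p_j|^2)$ for all $p_j\in\C[z,\overline{z}]$ with $p_0^2=\sum_{j=1}^4p_j^2$.\\
The number $4$ in (iii) cannot be replaced by $3$.
\end{thm}
\begin{proof}
The equivalence of (i) and (ii) is contained in Theorem \ref{quartic}, and (i)$\to$(iii) is clear. Let $f\geq0$ on $\R^2$. Lemma \ref{plane} gives a positive definite quadratic space $W$ of rank $4$ over $\cR$ with orthogonal vectors $w$ and $\ii w$ of square norm $f$. By Ojanguren's theorem, $\langle-1\rangle\perp W$ is isometric to $\langle-1,1,1,1,1\rangle$. Let $a,b\in\cR^5$ be the images of the two vectors and put $p_j=(a_j+\ii b_j)/\sqrt2$. Then
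\begin{align}\label{four}
p_0^2=\sum_{j=1}^4p_j^2,\qquad f=\sum_{j=1}^4|p_j|^2-|p_0|^2 .
\end{align}
By Haviland's theorem, (iii) implies (i).

Suppose now that $p_0^2=p_1^2+p_2^2+p_3^2$. By unique factorization there are polynomials $q_1,\dots,q_4$ such that
$$p_1+\ii p_2=q_1q_2,\quad p_1-\ii p_2=q_3q_4,\quad p_0-p_3=q_1q_3,\quad p_0+p_3=q_2q_4 .$$
It follows that $\sum_{j=1}^3|p_j|^2-|p_0|^2=\frac12|q_1q_2^*-q_3^*q_4|^2$. So every positive functional satisfies the inequality with three terms. By \cite{bcj}, \cite{schm79} some of these are not moment functionals.
\end{proof}

\noindent
Remarks.\\
1. Let $A=1-x_1^2x_2^2$, $B=x_2(1-x_1^2)$ and $w=1+\ii x_1$. Then
\begin{gather*}
p_0=\tfrac12w(x_2A+B),\qquad p_1=\tfrac12w(x_2A-B),\\
p_2=\ii A,\qquad p_3=A+\ii x_1x_2B,\qquad p_4=B
\end{gather*}
satisfy (\ref{four}) with $f=2(1+x_1^4x_2^2+x_1^2x_2^4-3x_1^2x_2^2)$, which is twice the Motzkin polynomial.

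2. For strictly positive $f$ in three variables, the proof of Theorem \ref{values}(ii) gives a positive definite space of rank $8$. By Lemma \ref{spinorbundle} it contains two orthogonal vectors of square norm $f$. The argument above then shows that $m=8$ suffices in (\ref{introtriangle}) for $d=3$.

\section{Subalgebras of smaller dimension}\label{secsub}

The fibre theorem reduces certain moment problems to quotient algebras of smaller dimension. We now show that the moment problem on $\R^d$ cannot be reduced to subalgebras of smaller dimension. Let $d\geq2$ and $0<\alpha<1$, and let $\mu$ be the measure on $\R^d$ with density $\exp(-|x_1|^\alpha-\dots-|x_d|^\alpha)$.

\begin{thm}\label{noreduction}
There is a linear functional $L$ on $\R_d[\ux]$ with the following properties:\\
(i) The restriction of $L$ to each finitely generated subalgebra $\cB$ of dimension less than $d$ is a moment functional on $\cB$.\\
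(ii) $L$ is not a moment functional.\\
(iii) $L(x^\beta)=\int x^\beta d\mu$ whenever $|\beta|>2d+2$.
\end{thm}

Here $|\beta|=\beta_1+\dots+\beta_d$. Let $\cN$ be the set of all polynomials $p$ which belong to some subalgebra $\cB$ as in (i) and are nonnegative on $\hat{\cB}$. Such $p$ are nonnegative on $\R^d$. We shall separate $\cN$ from Motzkin's polynomial
$$M=1+X^2(x_1^2+\dots+x_d^2-d-1),\qquad X=x_1\cdots x_d .$$
It is nonnegative by the arithmetic-geometric mean inequality, and it vanishes on $\{\pm1\}^d$. For $x_j=e^{y_j}$ we have $M/X^2=e^{-2\sum y_j}+\sum_je^{2y_j}-d-1$. Hence the Hessian of $M$ at $(1,\dots,1)$ is positive definite.

The first lemma belongs to the theory of extremal forms developed in \cite{choilam}, \cite{reznick}. We include the proof.

\begin{lem}\label{extreme}
If $q\in\R_d[\ux]$ and $0\leq q\leq M$ on $\R^d$, then $q\in\R M$.
\end{lem}
\begin{proof}
The Newton polytope of $q$ is contained in that of $M$ \cite{reznick}. So each exponent $\beta$ of $q$ satisfies $|\beta|\leq2d+2$ and $|\beta|\leq(d+1)\min_j\beta_j$. This means that $q=c+Xl+X^2Q$ with $c\in\R$, $\deg l\leq1$ and $\deg Q\leq2$.

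Split $q$ into components according to the class of the exponents modulo $2$. Since $q$ and its gradient vanish on $\{\pm1\}^d$, each component $\sum c_\beta x^\beta$ vanishes with its gradient at $(1,\dots,1)$. Thus $\sum c_\beta=0$ and $\sum c_\beta\beta=0$. A nonzero class contains at most one exponent of $Xl$ and at most one of $X^2Q$, so its component is zero. The even exponents are the $d+2$ exponents of $M$. They span $\R^d$ affinely, so they satisfy only one affine relation up to a factor.
\end{proof}

The next lemma is of Borsuk--Ulam type. Arguments of this kind were brought into the study of sums of squares in \cite{dlp}.

\begin{lem}\label{borsuk}
No sequence in $\cN$ converges to $M$ locally uniformly on $\C^d$.
\end{lem}
\begin{proof}
Choose real affine coordinates $y$ centred at $(1,\dots,1)$ in which the quadratic part of $M$ is $y_1^2+\dots+y_d^2$. Let $S$ be the real unit sphere. Fix $\rho>0$ such that $|M(tu)-t^2|<\rho^2/4$ for all $u\in S$ and $t\in\C$ with $|t|\leq2\rho$. Suppose that $p\in\cN$ satisfies $|p(tu)-M(tu)|<\rho^2/4$ for these $u$ and $t$.

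On the circle $|t-\ii\rho|=\rho/2$ we have $|t^2+\rho^2|\geq3\rho^2/4$. By Rouch\'e's theorem the equation $p(tu)=-\rho^2$ has exactly one solution $t(u)$ inside this circle. It depends continuously on $u$, and $t(-u)=-\overline{t(u)}$ by uniqueness. Thus $\gamma(u)=t(u)u$ satisfies $\gamma(-u)=\overline{\gamma(u)}$ and $p\circ\gamma=-\rho^2$.

Let $\cB$ be a subalgebra for $p$ as in the definition of $\cN$, and let $Z$ be the space of complex points of $\cB/(p+\rho^2)\cB$. Since $\cB$ is a domain, $Z$ is an affine variety of dimension at most $d-2$. Since $p\geq0$ on $\hat{\cB}$, complex conjugation acts freely on $Z$. Let $Y$ be the quotient and let $w\in H^1(Y)$ be the class of the covering $Z\to Y$, with coefficients in $\Z/2$. Evaluation at $\gamma(u)$ is an equivariant map $S\to Z$. So $w$ pulls back to the generator of $H^1(\R{\rm P}^{d-1})$, and $w^{d-1}\neq0$.

On the other hand, the cohomology of a complex affine variety, singular or not, vanishes above its complex dimension \cite[Section 3.1]{laz}. The Gysin sequence $H^j(Z)\to H^j(Y)\to H^{j+1}(Y)$ shows that multiplication by $w$ is injective on $H^j(Y)$ for $j\geq d-1$. So all powers of $w$ are nonzero. This is impossible, because $Y$ has finite dimension.
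\end{proof}

The last lemma is the classical estimate behind Krein's criterion for indeterminacy.

\begin{lem}\label{krein}
There is a constant $C$ such that $|p(\zeta)|\leq C\int|p|\,d\mu$ for all complex polynomials $p$ and all $\zeta\in\C^d$ with $\max_j|\zeta_j|\leq\frac12$.
\end{lem}
\begin{proof}
By iteration it suffices to treat one variable. For nonreal $\zeta$ with $|\zeta|=1$ let $\omega_\zeta$ be the Poisson measure on $\R$. Its density is at most $|\im\zeta|^{-1}$, and $\int|x|^\alpha d\omega_\zeta\leq c$ with $c$ independent of $\zeta$. By Jensen's inequality,
$$\log|p(\zeta)|\leq\int\log|p|\,d\omega_\zeta\leq c+\log\int|p(x)|e^{-|x|^\alpha}d\omega_\zeta(x).$$
Hence $|(\zeta^2-1)p(\zeta)|=2|\im\zeta|\,|p(\zeta)|\leq2e^c\int|p|\,d\mu$ on the unit circle. The maximum principle gives the assertion.
\end{proof}

\noindent
{\it Proof of Theorem \ref{noreduction}:}\\
Put $D=2d+2$. Let $\cC$ be the set of polynomials of degree at most $D$ which are locally uniform limits on $\C^d$ of elements of $\cN$. It is closed, stable under positive scalars, and consists of nonnegative polynomials. The set $\{p\in\cC:\int p\,d\mu=1\}$ is compact, and so is its convex hull. By Lemmas \ref{extreme} and \ref{borsuk} this hull contains no multiple of $M$. Hence there is a linear functional $\ell$ with $\ell(M)<0$ and $\ell>0$ on $\cC\setminus\{0\}$. We put $\ell(x^\beta)=0$ for $|\beta|>D$.

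As in J. Friedrich's example \cite{friedrich}, we now make the higher moments large. For $R>0$ define
$$L_R(p)=\ell(p)+R^{-D-1/2}\int p(Rx)\,d\mu(x).$$
Since $\deg M=D$, we have $L_R(M)<0$ for large $R$.

We claim that $L_R\geq0$ on $\cN$ for large $R$. Otherwise there are $R_n\to\infty$ and $p_n\in\cN$ with $L_{R_n}(p_n)<0$. Let $q_n$ be the part of $p_n$ of degree at most $D$. Then $\ell(q_n)<0$. After scaling and passing to a subsequence, $q_n$ converges to a polynomial $q\neq0$ with $\ell(q)\leq0$. Moreover,
$$\int|p_n(R_nx)|\,d\mu(x)\leq|\ell(q_n)|\,R_n^{D+1/2}.$$
By Lemma \ref{krein} and Cauchy's estimates, the coefficient of $x^\beta$ in $p_n$ has modulus at most $C'R_n^{D+1/2}(2/R_n)^{|\beta|}$, with $C'$ independent of $n$ and $\beta$. Summing over $|\beta|\geq D+1$ we get $p_n-q_n=O(R_n^{-1/2})$ on every compact subset of $\C^d$. Thus $q\in\cC\setminus\{0\}$, which contradicts $\ell(q)\leq0$.

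Fix a large $R$ and put $L(p)=R^{D+1/2}L_R(p(x/R))$. Then (iii) holds, and (ii) follows from $L(M(Rx))<0$. The set $\cN$ is invariant under dilations of the variables, so $L\geq0$ on $\cN$. Haviland's theorem for $\cB$ gives (i). \hfill$\Box$
\medskip

\noindent
Remarks.\\
1. For any $f_1,\dots,f_{d-1}\in\R_d[\ux]$ the numbers $L(f_1^{n_1}\cdots f_{d-1}^{n_{d-1}})$ form a moment sequence on $\R^{d-1}$. So $L$ satisfies every inequality, linear or not, which holds for the mixed moments of $d-1$ arbitrary functions. In particular, $2N\geq d$ in Theorem \ref{quartic}, and no inequality with a fixed number of test polynomials works in all dimensions.

2. Let $m(d)$ be the least $m$ for which (\ref{introtriangle}) characterizes moment functionals on $\R^d$. If $z_0^2=\sum_{j=1}^mz_j^2$, the real and imaginary parts of $z_0,\dots,z_m$ generate an algebra of dimension at most $2m$. Altogether we have proved
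$$m(2)=4,\qquad m(3)\leq8,\qquad d/2\leq m(d)\leq4^{d+3}.$$
We have not determined the order of growth of $m(d)$.

\end{document}
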